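\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\one}{\mathbf 1}

\title{Deterministic Approximation of the Volume\\ of Projected Polytopes of Bounded Treewidth\\ by Finite Abstractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The aim of this article is to approximate, without randomness, the volume of a high-dimensional polytope described as the projection of a sparse system of linear inequalities. If the system has $N$ rows and columns, bit length $L$, and an incidence graph of treewidth $k$, we obtain the volume within relative error $\varepsilon$ in time $(N/\varepsilon)^{O(k)}L^{O(1)}$. The signs and magnitudes of the coefficients are arbitrary. The projection is first removed by an exact integral formula over primal and dual variables. The domain of this integral is then truncated and partitioned, which gives a finite-state system on a tree with a multiplicative error bound. We deduce fully polynomial-time approximation schemes for a cube cut by a fixed number of arbitrary halfspaces or separable convex constraints, for vertex-described polytopes of bounded treewidth, and for all polytopes definable in monadic second-order logic over graphs of bounded treewidth. Finally we show that an extension to any minor-closed class of unbounded treewidth would derandomise volume approximation for all polytopes given by inequalities.

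\smallskip
\noindent\textbf{Keywords:} Volume Computation, Derandomisation, Extended Formulations, Treewidth, Finite Abstractions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The volume of a convex body can be approximated in randomised polynomial time \cite{DFK91}. If the body is accessed through an oracle, no deterministic algorithm can do the same \cite{E86,BF87}. This obstruction does not apply to a polytope that is written down explicitly. Exact computation is then \#P-hard, already for a cube cut by one halfspace \cite{DF88} or for a cross-polytope with one extra vertex \cite{K93}. It is therefore natural to ask which explicit polytopes admit a deterministic fully polynomial-time approximation scheme (FPTAS).

One line of work uses analytic estimates. The formula of \cite{BR21} approximates the volume of a section of the positive orthant within a factor exponential in the codimension. Correlation decay and polynomial interpolation have been applied to truncated relaxations of the independent set and matching polytopes of bounded-degree graphs \cite{GS23,GN24}. These last two results allow graphs of large treewidth, but they concern special constraints and rely on the truncation to make the interactions weak.

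Closer to this article are the methods based on dynamic programming. Ando and Kijima give an FPTAS for a cube cut by a fixed number of halfspaces with non-negative normals \cite{AK16}, and another for a cross-polytope with one extra vertex \cite{AK18}. Ando treats the distribution of the longest path in a random network of bounded treewidth \cite{A17}. Gunluk \cite{G26}, building on approximate knapsack counting \cite{GKM11}, handles a fixed number of separable convex constraints whose terms are non-negative and non-decreasing. Monotonicity is essential to that approach: as observed in \cite{G26}, the lattice-point count on which it rests is NP-hard to approximate for two halfspaces of arbitrary signs. For two separable polynomial constraints without monotonicity, a quasi-polynomial algorithm is given in \cite{C24}. To our knowledge, no FPTAS has been available for a cube cut by a fixed number of arbitrary halfspaces, or for a cross-polytope with a fixed number of arbitrary extra vertices.

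We give an FPTAS for every polytope that is the projection of a system of bounded treewidth. This class contains both families just mentioned, as well as polytopes with exponentially many vertices and facets. Two difficulties have to be overcome. First, projected variables are existentially quantified, so a direct discretisation leads to counting the inputs accepted by a \emph{nondeterministic} tree automaton, and the scheme known for that task is randomised \cite{ACJR21}. We instead select one witness for each point, certify it by dual variables, and compensate by a Jacobian that factorises along the tree. Second, the polytope may be exponentially thin in oblique directions. We therefore discretise an orthogonal decomposition of the space of slacks and multipliers, in which rounding errors are never amplified.

The material is arranged in the following way. Section~\ref{sec:model} states the result and introduces a normal form. Section~\ref{sec:trunc} removes the projection and truncates the resulting integral, and Section~\ref{sec:abs} builds the finite abstraction and bounds its error. Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:special} specialises it to several families of bodies, and Section~\ref{sec:compare} compares it with the unrestricted problem. All proofs are in Appendix~\ref{app:proofs}.

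\smallskip
We write $[m]=\{1,\dots,m\}$, $\one$ for the all-ones vector, $\one_{\mathcal A}$ for the indicator of a set $\mathcal A$, and $\|\cdot\|$ for the Euclidean norm. Inequalities between vectors hold entrywise. Running times count bit operations.

\section{Polytopes, Treewidth, and Statement of the Result}
\label{sec:model}

We consider a bounded polyhedron $P$ and its projection $K$,
\begin{equation}
\label{eq:system}
P=\{u=(x,y)\in\R^n\times\R^p: b^-\le Mu\le b^+\},\qquad
K=\{x:(x,y)\in P\text{ for some }y\}.
\end{equation}
Here $n\ge1$ and $p\ge0$, the matrix $M$ is rational, and the entries of $b^\pm$ are rational or infinite. The \emph{incidence graph} of $M$ has a vertex for each row and each column, and an edge for each non-zero entry. We denote by $N$ its number of vertices, and by $L\ge N$ the bit length of the system.

A tree decomposition of a graph assigns a \emph{bag} of vertices to each node of a tree, so that every edge lies within a bag and the bags containing any given vertex form a non-empty subtree. Its width is the largest size of a bag minus one, and the \emph{treewidth} is the least possible width.

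\begin{thm}
\label{thm:main}
There is a deterministic algorithm that, given the system \eqref{eq:system} and $\varepsilon\in(0,1)$, returns a rational number $\hat V$ with
\[
(1-\varepsilon)\vol(K)\le\hat V\le(1+\varepsilon)\vol(K).
\]
It runs in time $(N/\varepsilon)^{O(k)}L^{O(1)}$, where $k$ is the treewidth of the incidence graph of $M$. The implied constants are absolute.
\end{thm}

We may and do take $1/\varepsilon$ to be a power of two. The following example will accompany the construction.

\begin{exa}
\label{ex:cross}
Let $K=\conv\{\pm e_1,\dots,\pm e_n,a_1,\dots,a_r\}$, where $e_j$ are the unit vectors and $a_l\in\mathbb Q^n$ are arbitrary. Then $K$ is the projection of the system
\[
x_j=y_j^+-y_j^-+\sum_{l=1}^r a_{lj}y_l\quad(j\in[n]),\qquad
\sum_{j=1}^n(y_j^++y_j^-)+\sum_{l=1}^ry_l=1,\qquad y_j^\pm,\,y_l\ge0.
\]
Deleting the normalisation row and the $r$ columns $y_l$ from the incidence graph leaves a forest. Hence $k\le r+2$. \qed
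\end{exa}

It is convenient to work under two assumptions, which will cause no loss of generality.

\begin{asm}
\label{ass:centre}
The polytope is $P=\{u:Mu\le\one\}$, where $Mu=Ax+By$ has $m$ entries. The slack vector $\sigma(u)=\one-Mu$ satisfies $\sigma(u)\le m\one$ for all $u\in P$.
\end{asm}

\begin{asm}
\label{ass:tree}
An integer $w\ge1$ and a rooted binary tree are given, whose leaves are the $m$ rows of $M$. For a node $t$, let $I_t\subseteq[m]$ be the set of leaves below it. For every $t$, at most $w$ variables are \emph{shared} at $t$, that is, occur both in a row of $I_t$ and in a row outside $I_t$.
\end{asm}

\begin{lem}
\label{lem:normal}
In time $2^{O(k)}(L+\log(1/\varepsilon))^{O(1)}$ one can either establish that $\vol(K)=0$, or construct a bounded system satisfying Assumptions~\ref{ass:centre} and~\ref{ass:tree} whose projection $K'\subset\R^n$ obeys
\[
\vol(K)\le\vol(K')\le e^{\varepsilon/4}\vol(K).
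\]
The new system has $m=O(N^2)$, $w\le6k+6$, and bit length $(L+\log(1/\varepsilon))^{O(1)}$.
\end{lem}

Both assumptions are in force in Sections~\ref{sec:trunc}--\ref{sec:alg}. Since $P$ is bounded, $M$ has full column rank and $m>n+p$.

\section{Elimination of the Projection and Truncation of the Domain}
\label{sec:trunc}

Integration over $P$ counts each $x\in K$ with the volume of its fibre $\{y:(x,y)\in P\}$. In order to count $x$ exactly once, we need a point of the fibre that can be recognised row by row.

\medskip
\noindent\textbf{Example \ref{ex:cross} (Continued).}
A point $x$ belongs to $K$ if and only if
\[
\min_{y\ge0}\Big(\sum_{j}\Big|x_j-\sum_l a_{lj}y_l\Big|+\sum_ly_l\Big)\le1 .
\]
A direct test that reads $x_1,x_2,\dots$ in turn has to remember a partial sum of this objective, which is a convex \emph{function} of $y$. By contrast, verifying that a given $y$ is optimal requires only a running value and a running subgradient. \qed
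\medskip

We select weighted centres, namely the maximisers of $\sum_i\zeta_i\log\sigma_i(x,y)$ over $y$, for weights $\zeta\in(0,\infty)^m$. They are characterised by the equations $\sigma_i\lambda_i=\zeta_i$ and $B^T\lambda=0$, a correspondence that is classical in interior-point methods \cite{JRTV96}. We count solutions by integrating the Jacobian of these equations, as in the Kac--Rice formula \cite{AW09}.

Let the columns of a rational matrix $C$ be a basis of $\ker B^T$, and put $\lambda(\mu)=C\mu$ for $\mu\in\R^{m-p}$. Writing $B_I$ for the submatrix with rows in $I$, and giving the empty determinant the value one, define
\begin{equation}
\label{eq:Delta}
\Delta(\sigma,\lambda)=\sum_{I\subseteq[m],\,|I|=p}(\det B_I)^2\prod_{i\in I}\lambda_i\prod_{i\notin I}\sigma_i,
\qquad
\kappa=\frac{\det(C^TC)}{|\det[B\;\,C]|}.
\end{equation}
For $0<\alpha<\beta$ and $\theta\ge0$, let $D(\alpha,\beta,\theta)$ be the set of pairs $(u,\mu)$ such that
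\[
\sigma_i(u)\ge\theta\quad\text{and}\quad\alpha\le\sigma_i(u)\lambda_i(\mu)\le\beta,\qquad\forall i\in[m],
\]
and put
\[
\mathcal I(\alpha,\beta,\theta)=\kappa\int_{D(\alpha,\beta,\theta)}\Delta(\sigma(u),\lambda(\mu))\,du\,d\mu .
\]

\begin{thm}
\label{thm:identity}
For all $0<\alpha<\beta$ we have $\mathcal I(\alpha,\beta,0)=(\beta-\alpha)^m\vol(K)$.
\end{thm}

The domain of this integral is unbounded in general, since $\lambda_i$ grows as $\sigma_i$ approaches zero. The next theorem shows that slacks below an inverse polynomial threshold can be discarded, whatever the shape of $P$.

\begin{thm}
\label{thm:trunc}
If $0<\alpha<\beta\le2\alpha$ and $0<\eta<1$, then
\[
\mathcal I\Big(\alpha,\beta,\frac{\eta}{2m}\Big)\ge(1-\eta)^n(\beta-\alpha)^m\vol(K).
\]
\end{thm}

\section{Finite Abstraction via Partitioning of Subspaces}
\label{sec:abs}

The integrand depends on $(u,\mu)$ through the vector
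\[
v=(v_i)_{i\in[m]}\in(\R^2)^m,\qquad v_i=\big((Mu)_i,(C\mu)_i\big)=(1-\sigma_i,\lambda_i).
\]
The map $(u,\mu)\mapsto v$ is a linear isomorphism onto a subspace $W$. We first generate $W$ by a linear system that runs from the root of the tree to its leaves. This is an orthogonal version of the minimal tree realisation of a linear code \cite{F01,Ka09}.

Let $\pi_t$ be the orthogonal projection that sets to zero the entries outside $I_t$. With $\ominus$ denoting the relative orthogonal complement, define
\[
W_t=\{v\in W:\pi_tv=v\},\qquad S_t=\pi_tW\ominus W_t,\qquad Z_t=W_t\ominus(W_{t'}\oplus W_{t''}),
\]
where $t',t''$ are the children of $t$. At a leaf we set $Z_t=W_t$. For $v\in W$, the \emph{state} $s_t$ and the \emph{input} $z_t$ are the orthogonal projections of $v$ onto $S_t$ and $Z_t$.

\begin{lem}
\label{lem:real}
The space $W$ is the orthogonal direct sum of the spaces $Z_t$, and $\dim S_t+\dim Z_t\le4w$ for every $t$. If $c$ is a child of $t$, then $\pi_c(S_t+Z_t)\subseteq S_c$. For every $v\in W$,
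\begin{equation}
\label{eq:dyn}
s_{\rm root}=0,\qquad s_c=\pi_c(s_t+z_t),\qquad v_i=s_i+z_i\ \text{ at each leaf }i.
\end{equation}
\end{lem}

With independent random inputs, \eqref{eq:dyn} is a Markov process indexed by the tree, and the domain of integration is a safety condition on its outputs. We truncate and partition its state space and then run a finite recursion, as is done for probabilistic invariance in \cite{AKLP10,SA15}. The error bounds in those works are additive and require a Lipschitz transition density. Here the transitions are degenerate and the error must be relative, so a separate analysis is needed.

Fix a rational $\eta\in(0,1/8]$, and set
\begin{equation}
\label{eq:param}
\tau=\frac{\eta}{4m},\qquad\delta=\frac{\eta\tau}{4mw},\qquad\rho=\frac{4m}{\tau}.
\end{equation}
In each of the spaces $S_t$ and $Z_t$, select a rational orthogonal basis whose vectors have lengths in $(\delta/2,\delta]$. Let $[\,\cdot\,]$ denote rounding to the lattice generated by this basis: each coordinate is replaced by the nearest integer, with ties resolved upwards. The \emph{abstract run} of $v\in W$ is
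\begin{equation}
\label{eq:absdyn}
\hat z_t=[z_t],\qquad\hat s_{\rm root}=0,\qquad\hat s_c=[\pi_c(\hat s_t+\hat z_t)],\qquad
\hat v_i=(1-\hat\sigma_i,\hat\lambda_i)=\hat s_i+\hat z_i.
\end{equation}
The run is called \emph{safe} if every pair $(\hat\sigma_i,\hat\lambda_i)$ belongs to
\[
\mathcal A=\{(\sigma,\lambda)\in\R^2:\ \tau\le\sigma\le m+1,\ \ 1\le\sigma\lambda\le2\}.
\]
Let $\hat S_t$ and $\hat Z_t$ be the finite sets of lattice points of norm at most $\rho$ in $S_t$ and $Z_t$.

\begin{lem}
\label{lem:round}
For every $v\in W$, each of $\|\hat s_t-s_t\|$, $\|\hat z_t-z_t\|$ and $\|\hat v_i-v_i\|$ is at most $\eta\tau/2$. In a safe run, $\hat s_t\in\hat S_t$ and $\hat z_t\in\hat Z_t$ for all $t$. Moreover,
\begin{equation}
\label{eq:count}
|\hat S_t|\,|\hat Z_t|\le(1025\,m^4w/\eta^3)^{4w}.
\end{equation}
\end{lem}

Our estimate of the volume is
\begin{equation}
\label{eq:Vhat}
\hat V=\kappa\int\Delta(\hat\sigma,\hat\lambda)\prod_{i=1}^m\one_{\mathcal A}(\hat\sigma_i,\hat\lambda_i)\,du\,d\mu .
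\end{equation}
The vector $\hat v$ need not lie in $W$. Nevertheless, the integrand is trapped pointwise between multiples of two integrands from Section~\ref{sec:trunc}, which leads to the following bound.

\begin{thm}
\label{thm:error}
Under Assumptions~\ref{ass:centre} and~\ref{ass:tree},
\[
(1-8\eta)^m\vol(K)\le\hat V\le(1+8\eta)^m\vol(K).
\]
\end{thm}

\noindent\textbf{Example \ref{ex:cross} (Continued).}
Take $r=1$ and $a_1=H\one$, with $H$ large. Then $K$ is a needle along the diagonal, and a uniform grid that resolves it needs a number of points per axis of order at least $H$. The bound \eqref{eq:count} does not depend on $H$. \qed

\section{Computation over the Abstraction}
\label{sec:alg}

\subsection{Factorisation of the Jacobian}

The polynomial $\Delta$ couples all the rows. It becomes a product over the rows once we allow anticommuting coefficients. Determinants have been evaluated along tree decompositions in a similar way for connectivity problems \cite{BCKN15,W19}.

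Consider the exterior algebra over $\mathbb Q$ with generators $\xi_j,\bar\xi_j$, $j\in[p]$. Its elements of even degree commute. For $J\subseteq[p]$ put $\Xi_J=\prod_{j\in J}\xi_j\bar\xi_j$. Define a linear map $E_J$ by $E_J(\Xi_Ja)=a$ whenever $a$ is a monomial in the remaining generators, and let $E_J$ vanish on monomials that lack one of the generators in $\Xi_J$. Associate with row $i$ the element
\[
\Theta_i=\Big(\sum_jB_{ij}\xi_j\Big)\Big(\sum_jB_{ij}\bar\xi_j\Big).
\]
Let $Y_t$ be the set of $j\in[p]$ such that $y_j$ occurs only in rows of $I_t$. At an internal node put $J_t=Y_t\setminus(Y_{t'}\cup Y_{t''})$.

\begin{lem}
\label{lem:grass}
For $\sigma,\lambda\in\mathbb Q^m$, let $G_t=E_{Y_t}\big(\prod_{i\in I_t}(\sigma_i+\lambda_i\Theta_i)\big)$. Then $G_t=E_{J_t}(G_{t'}G_{t''})$ at each internal node, and $G_{\rm root}=\Delta(\sigma,\lambda)$. The element $G_t$ involves only generators of variables shared at $t$, so it is described by at most $4^w$ coefficients.
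\end{lem}

\subsection{The Volume Algorithm}

The pairs $(u,\mu)$ with prescribed rounded inputs $(\hat z_t)_t$ form a half-open parallelepiped. All these cells have the same volume $\omega$, the absolute value of a rational determinant. The integrand of \eqref{eq:Vhat} is constant on each cell, so the integral is a finite sum. Algorithm~\ref{alg:vol} evaluates it.

\begin{algorithm}[ht]
\caption{Computation of $\hat V$}
\label{alg:vol}
\begin{algorithmic}[1]
\REQUIRE A system satisfying Assumptions~\ref{ass:centre} and~\ref{ass:tree}, and a rational $\eta\in(0,1/8]$
\STATE Compute $C$, $\kappa$, the bases of all the spaces $S_t$ and $Z_t$, and $\omega$
\STATE For each leaf $i$ and each $s\in\hat S_i$, writing $s+z=(1-\sigma,\lambda)$, compute
\[
F_i(s)=\sum_{z\in\hat Z_i}\one_{\mathcal A}(\sigma,\lambda)\,E_{Y_i}(\sigma+\lambda\Theta_i)
\]
\STATE For each internal node $t$, children first, and each $s\in\hat S_t$, compute
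\[
F_t(s)=\sum_{z\in\hat Z_t}E_{J_t}\Big(F_{t'}\big([\pi_{t'}(s+z)]\big)\,F_{t''}\big([\pi_{t''}(s+z)]\big)\Big),
\]
where every table $F_c$ is taken to be zero outside $\hat S_c$
\ENSURE $\kappa\,\omega\,F_{\rm root}(0)$
\end{algorithmic}
\end{algorithm}

\begin{thm}
\label{thm:alg}
Algorithm~\ref{alg:vol} returns $\hat V$ exactly. Its running time is $(mw/\eta)^{O(w)}$ times a fixed polynomial in the bit length of the system and of $\eta$.
\end{thm}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:normal} and Theorems~\ref{thm:error} and~\ref{thm:alg}, with $\eta=\varepsilon/(32m)$.

\begin{rem}
\label{rem:rel}
If $K$ has dimension $d$ with $0<d<n$, its $d$-dimensional volume can be approximated within the same time bound. Compute the affine hull of $K$, choose $d$ coordinates that parametrise it, and treat the other coordinates as projected variables. This changes the volume by a known factor, the square root of a rational Gram determinant. \qed
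\end{rem}

\section{Special Families of Convex Bodies}
\label{sec:special}

\subsection{Inequality and Vertex Descriptions}

Projected variables allow us to absorb a dense part of low rank, and to treat the two usual descriptions of a polytope alike.

\begin{cor}
\label{cor:HV}
Let a rational matrix with $N$ rows and columns in total be given as $Q=Q_0+UV$, where the incidence graph of $Q_0$ has treewidth at most $k$, $k\ge1$, and $U$ has $r\le N$ columns. Then the volume of a polytope $\{x:Qx\le b\}$, and the volume of the convex hull of the columns of $Q$, can be approximated deterministically within relative error $\varepsilon$ in time $(N/\varepsilon)^{O(k+r)}L^{O(1)}$.
\end{cor}

In particular there is an FPTAS for the cube $[0,1]^n$ cut by any fixed number of arbitrary halfspaces.

\medskip
\noindent\textbf{Example \ref{ex:cross} (Continued).}
The volume of a cross-polytope with $r$ arbitrary extra vertices can be approximated in time $((n+r)/\varepsilon)^{O(r)}L^{O(1)}$. The scheme of \cite{AK18} concerns $r=1$. \qed

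\subsection{Combinatorial Polytopes and Random Networks}

Let $\varphi(X)$ be a formula of monadic second-order logic on graphs, whose free variable is a set of vertices or of edges. Let $K_\varphi(G)$ be the convex hull of the characteristic vectors of the sets that satisfy $\varphi$ in $G$. The stable set, matching, cut, dominating set and travelling salesman polytopes are of this form. Kolman, Kouteck\'y and Tiwary \cite{KKT20} showed that these polytopes have extended formulations of bounded treewidth whenever $G$ has bounded treewidth. We thus obtain a counterpart for volumes of Courcelle's theorem \cite{Co90}.

\begin{cor}
\label{cor:mso}
For every fixed $\varphi$ and $k$, there is a deterministic FPTAS for the volume of $K_\varphi(G)$, measured in its affine hull, over graphs $G$ of treewidth at most $k$.
\end{cor}

Projections also describe the event that a random linear program is feasible. The first quantity in the next statement is the one studied in \cite{A17}.

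\begin{cor}
\label{cor:net}
Let the arcs of a directed graph carry independent random values, uniform on given rational intervals in $[0,\infty)$. If the underlying graph has bounded treewidth, there is a deterministic FPTAS for
\begin{enumerate}
\item the probability that all paths have length at most a given $T$, when the graph is acyclic;
\item the expected maximum flow between two given vertices, when the values are capacities.
\end{enumerate}
\end{cor}

\subsection{Nonlinear Convex Constraints}

Suppose that, besides the linear rows, $P$ is subject to constraints $u_S\in\mathcal C_S$. Here $S$ is a set of at most $a$ variables, and $\mathcal C_S$ is a closed convex set given by a membership oracle. Each such constraint is a further vertex of the incidence graph, adjacent to the variables in $S$.

\begin{cor}
\label{cor:convex}
Fix $a$. Suppose that the input includes a rational point such that $P$ lies between the balls of radii $2^{-L}$ and $2^L$ about that point. Then Theorem~\ref{thm:main} holds for the projection of $P$, with oracle calls counted at unit cost.
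\end{cor}

\begin{exa}
Consider $K=\{x\in[0,1]^n:\sum_jf_{ij}(x_j)\le b_i,\ i\in[r]\}$. Assume that the $f_{ij}$ are continuous and convex on $[0,1]$, satisfy $|f_{ij}|\le2^L$, and can be evaluated exactly at rational points. Assume also that a point $c\in[2^{-L},1-2^{-L}]^n$ is given at which all $r$ constraints have slack at least $2^{-L}$. Introduce variables $y_{ij}$ with
\[
f_{ij}(x_j)\le y_{ij}\le2^L+1,\qquad\sum_jy_{ij}\le b_i .
\]
Deleting the last $r$ rows leaves a forest. By convexity, $f_{ij}$ is $2^{2L+2}$-Lipschitz within distance $2^{-L-1}$ of $c_j$. The lifted body therefore contains a ball of radius $2^{-O(L)}$ about the point $x=c$, $y_{ij}=f_{ij}(c_j)+2^{-L}/(2n)$. Corollary~\ref{cor:convex}, with $a=2$, gives running time $(nr/\varepsilon)^{O(r)}L^{O(1)}$. Compared with \cite{G26}, the functions need not be monotone, and the exponent of $n$ is $O(r)$ rather than $O(r^2)$. \qed
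\end{exa}

\section{Comparison with the Unrestricted Volume Problem}
\label{sec:compare}

One may ask whether a weaker sparsity condition, such as planarity, would be enough. Graphs that exclude a fixed minor have treewidth $O(\sqrt N)$ \cite{AST90}, so on them Theorem~\ref{thm:main} gives time $\exp(O(\sqrt N\log(N/\varepsilon)))L^{O(1)}$. Polynomial time, however, would resolve the general problem.

\begin{thm}
\label{thm:dich}
Let $\mathcal G$ be a minor-closed class of graphs, and consider the systems \eqref{eq:system} whose incidence graph belongs to $\mathcal G$.
\begin{enumerate}
\item If $\mathcal G$ has bounded treewidth, then $\vol(K)$ admits a deterministic FPTAS.
\item Otherwise, a deterministic FPTAS for these systems, even with $p=0$, yields one for all polytopes given by rational inequalities.
\end{enumerate}
\end{thm}

\section{Conclusions}

We have derandomised volume approximation for polytopes of bounded treewidth and for all their coordinate projections. The algorithm combines an exact primal--dual formula with a finite abstraction whose size does not depend on the numerical data. Among minor-closed classes, it covers every case that is not as hard as the unrestricted problem.

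The unrestricted problem is not settled here. We have also made no attempt to optimise the exponent in \eqref{eq:count}, and we do not know whether a running time of the form $f(k)(L/\varepsilon)^{O(1)}$ can be reached deterministically.

\appendix
\section{Proofs of the Statements}
\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
By linear programming we decide whether $P$ is empty and compute its affine hull \cite{S86}. This tells us whether $\vol(K)=0$. Suppose that $\vol(K)>0$.

\emph{Splitting the rows.} In time $2^{O(k)}N^{O(1)}$ we find a tree decomposition of the incidence graph with bags of size at most $2k+2$ \cite{Ko21}. We may take it to be rooted, with $O(N)$ bags and at most two children per bag. Assign every non-zero entry $M_{ij}$ to one bag that contains both $i$ and $j$. For each bag $t$ and each row $i$ in it, introduce a projected variable $y_{i,t}$ and the equation
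\[
y_{i,t}=\sum_{j:\ M_{ij}\text{ assigned to }t}M_{ij}u_j\ +\sum_{c\text{ child of }t,\ i\in c}y_{i,c},
\]
written as two inequalities. At the highest bag $t$ containing $i$ we have $y_{i,t}=(Mu)_i$, and there we impose the finite bounds among $b_i^-\le y_{i,t}\le b_i^+$. We attach these inequalities to the bag $t$ at which they were written. There are $O(N^2)$ of them in all, and they define a polytope with projection $K$.

We build the binary tree recursively. At a bag $t$, join the trees of its children, ignoring empty ones, and then add the inequalities attached to $t$ one at a time. A variable shared at a node or leaf created in this step is either some $u_j$ with $j$ in $t$, or some $y_{i,t}$ or $y_{i,c}$ with $i$ in $t$ and $c$ a child of $t$. Hence $w\le3(2k+2)$. The remaining steps do not alter the pattern of non-zero entries.

\emph{Creating an interior.} Write the new system as $Mu\le b$, and relax it to $Mu\le b+\gamma\one$ with $\gamma>0$. The relaxed polyhedron is bounded and has a point at which all slacks are positive. By the sensitivity bound for linear inequalities \cite[Section 10.4]{S86}, each of its points is within distance $2^{L^{O(1)}}\gamma$ of the unrelaxed polytope. The vertices of $K$ have polynomial bit length, so $K$ contains a ball of radius $r_0=2^{-L^{O(1)}}$, with centre $c$ say. Choose $\gamma$, of polynomial bit length, so that the above distance is at most $\varepsilon r_0/(4n)$. The relaxed projection $K'$ then satisfies
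\[
K\subseteq K'\subseteq c+\Big(1+\frac{\varepsilon}{4n}\Big)(K-c),
\]
which gives the stated bounds on its volume.

\emph{Centring.} For each of the $m$ rows, find a vertex of the relaxed polytope that maximises the slack of that row. At the average of these $m$ vertices, every slack is at least $1/m$ times its maximum, and is therefore positive. Translate this average to the origin and divide each row by its slack there. Assumption~\ref{ass:centre} now holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Let $K^\circ\subseteq K$ be the set of $x$ such that $\sigma(x,y)>0$ for some $y$. For $u\in P$ and $0<\eta<1$,
\begin{equation}
\label{eq:shrink}
\sigma((1-\eta)u)=\eta\one+(1-\eta)\sigma(u)\ge\eta\one .
\end{equation}
Thus $(1-\eta)K\subseteq K^\circ$ for all such $\eta$, and $\vol(K^\circ)=\vol(K)$. On $D(\alpha,\beta,0)$ we have $\sigma>0$ and $\lambda>0$, so only points $x\in K^\circ$ contribute.

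Fix $x\in K^\circ$. On the open set $\{(y,\mu):\sigma(x,y)>0,\ \lambda(\mu)>0\}$ consider the map
\[
\Phi_x(y,\mu)=\big(\sigma_i(x,y)\lambda_i(\mu)\big)_{i\in[m]} .
\]
We claim that it is a bijection onto $(0,\infty)^m$. Given $\zeta>0$, the function $y\mapsto\sum_i\zeta_i\log\sigma_i(x,y)$ is strictly concave, because $B$ has full column rank. It tends to $-\infty$ at the boundary of its bounded domain, so it has exactly one critical point. The condition for a critical point is that $(\zeta_i/\sigma_i)_i$ lies in $\ker B^T$, that is, equals $C\mu$ for a unique $\mu$. This proves the claim, which is immediate when $p=0$.

Put $\Sigma=\operatorname{diag}(\sigma)$, $\Lambda=\operatorname{diag}(\lambda)$ and $R=\Sigma^{-1}\Lambda$. The derivative of $\Phi_x$ is $[-\Lambda B\;\;\Sigma C]$. Since $B^TC=0$,
\[
[B\;\,C]^T\,\Sigma^{-1}\,[-\Lambda B\;\;\Sigma C]=
\begin{bmatrix}-B^TRB&0\\-C^TRB&C^TC\end{bmatrix}.
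\]
Taking determinants and applying the Cauchy--Binet formula, we obtain
\[
|\det D\Phi_x|=\kappa\,\det(B^TRB)\prod_i\sigma_i=\kappa\,\Delta(\sigma,\lambda)>0 .
\]
The change of variables $\zeta=\Phi_x(y,\mu)$ gives
\begin{equation}
\label{eq:fibre}
\kappa\int_{\Phi_x^{-1}([\alpha,\beta]^m)}\Delta(\sigma,\lambda)\,dy\,d\mu=(\beta-\alpha)^m .
\end{equation}
It remains to integrate over $x\in K^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Let $x\in(1-\eta)K$. By \eqref{eq:shrink} there is a point $y'$ with $\sigma'=\sigma(x,y')\ge\eta\one$. Take any $(y,\mu)\in\Phi_x^{-1}([\alpha,\beta]^m)$. Since $\sigma'-\sigma=B(y-y')$ and $B^T\lambda=0$, for every $i$ we have
\[
\eta\lambda_i\le\lambda^T\sigma'=\lambda^T\sigma\le m\beta,
\qquad\text{and hence}\qquad
\sigma_i\ge\frac{\alpha}{\lambda_i}\ge\frac{\alpha\eta}{m\beta}\ge\frac{\eta}{2m}.
\]
For such $x$ the truncation therefore removes nothing from the integral \eqref{eq:fibre}. Integration over $(1-\eta)K$ proves the bound.
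\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:real}]
The spaces $W_{t'}$ and $W_{t''}$ lie in $W_t$ and have disjoint supports. By induction, $W_t$ is the orthogonal sum of the input spaces in the subtree of $t$. At the root, $W_t=W$ and $S_t=\{0\}$.

Let $\Pi_t$ be the orthogonal projection onto $W_t$. Since $\pi_tW=S_t\oplus W_t$, and both summands are supported in $I_t$, every $v\in W$ satisfies $\pi_tv=s_t+\Pi_tv$. At a leaf this reads $v_i=s_i+z_i$. At an internal node we also have
\[
\pi_tv=\pi_{t'}v+\pi_{t''}v,\qquad\Pi_tv=z_t+\Pi_{t'}v+\Pi_{t''}v .
\]
Subtraction gives $s_t+z_t=s_{t'}+s_{t''}$, and applying $\pi_c$ yields \eqref{eq:dyn}.

Every pair $(s,z)\in S_t\times Z_t$ occurs as $(s_t,z_t)$: choose $v^0\in W$ with $\pi_tv^0=s$, and take $v=v^0+z$. Consequently $S_t\oplus Z_t\subseteq S_{t'}\oplus S_{t''}$ at an internal node, which proves the inclusion in the statement. At a leaf, $\dim S_t+\dim Z_t\le2$.

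It remains to show that $\dim S_t=\dim\pi_tW-\dim W_t\le2w$. The space $W$ is the product of $\operatorname{range}M$ and $\ker B^T$, and we bound the contribution of each factor by $w$. For the first factor, the columns of $M$ supported in $I_t$ belong to $W_t$, those supported outside $I_t$ are annihilated by $\pi_t$, and at most $w$ columns remain. For the second, take $\lambda\in\ker B^T$. The vector $B^T\pi_t\lambda=-B^T(\lambda-\pi_t\lambda)$ is supported on the variables shared at $t$. Thus $B^T$ has rank at most $w$ on $\pi_t(\ker B^T)$, and its kernel there consists of the elements of $\ker B^T$ supported in $I_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
All the spaces have dimension at most $4w$, so one rounding moves a point by at most $\frac\delta2\sqrt{4w}\le w\delta$. The projections $\pi_c$ are non-expansive, and therefore
\[
\|\hat s_c-s_c\|\le\|\hat s_t-s_t\|+2w\delta .
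\]
The tree has depth at most $m-1$. Hence all the errors in the statement are at most $2mw\delta=\eta\tau/2$.

In a safe run, each of the $2m$ coordinates of $\hat v$ has absolute value at most $2/\tau$. It follows that $\|v\|\le3\sqrt{2m}/\tau\le3m/\tau$, as $m\ge2$. The vectors $s_t$ and $z_t$ are orthogonal projections of $v$, so $\hat s_t$ and $\hat z_t$ have norm at most $3m/\tau+\eta\tau/2\le\rho$.

Finally, each lattice coordinate of a point of norm at most $\rho$ takes at most $4\rho/\delta+1=1024\,m^4w/\eta^3+1$ values. There are at most $4w$ coordinates in $S_t$ and $Z_t$ together.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Put $q=1+\eta$. We use two observations.
\begin{enumerate}
\item[(a)] If two numbers differ by at most $\eta\tau/2$ and one of them is at least $\tau$, then both are positive and their ratio lies in $[q^{-1},q]$.
\item[(b)] The polynomial $\Delta$ is homogeneous of degree $m$ with non-negative coefficients. If its arguments are positive and each is multiplied by a factor in $[q^{-1},q]$, its value is multiplied by a factor in $[q^{-m},q^m]$.
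\end{enumerate}

Suppose that the run of $(u,\mu)$ is safe. Then $\hat\sigma_i\ge\tau$ and $\hat\lambda_i\ge1/(m+1)\ge\tau$. By Lemma~\ref{lem:round} and (a), we have $(u,\mu)\in D(q^{-2},2q^2,0)$. By (b), $\Delta(\hat\sigma,\hat\lambda)\le q^m\Delta(\sigma,\lambda)$. Theorem~\ref{thm:identity} now gives
\[
\hat V\le q^m\,\mathcal I(q^{-2},2q^2,0)=(2q^3-q^{-1})^m\vol(K)\le(1+8\eta)^m\vol(K),
\]
because $2q^3-q^{-1}\le1+7\eta+6\eta^2+2\eta^3$ and $\eta\le1/8$.

Conversely, note that $q^2<2q^{-2}$, and suppose that $(u,\mu)\in D(q^2,2q^{-2},2\tau)$. Then $u\in P$, so $2\tau\le\sigma_i\le m$ and $\lambda_i\ge1/m\ge\tau$. By Lemma~\ref{lem:round} and (a), we have $\tau\le\hat\sigma_i\le m+1$ and $1\le\hat\sigma_i\hat\lambda_i\le2$. The run is thus safe, and $\Delta(\hat\sigma,\hat\lambda)\ge q^{-m}\Delta(\sigma,\lambda)$ by (b). The integrand of \eqref{eq:Vhat} is non-negative and $2\tau=\eta/(2m)$, so Theorem~\ref{thm:trunc} gives
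\[
\hat V\ge q^{-m}\,\mathcal I(q^2,2q^{-2},2\tau)\ge(2q^{-3}-q)^m(1-\eta)^n\vol(K).
\]
Since $2q^{-3}-q\ge1-7\eta$ and $n\le m$, this is at least $(1-8\eta)^m\vol(K)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grass}]
For $|I|=p$ we have $\prod_{i\in I}\Theta_i=(\det B_I)^2\,\Xi_{[p]}$. Indeed, moving all unbarred factors to the left produces the same sign on both sides, after which the unbarred and the barred factors each contribute $\det B_I$. Products of any other number of the $\Theta_i$ are annihilated by $E_{[p]}$. Expanding $\prod_i(\sigma_i+\lambda_i\Theta_i)$ shows that $G_{\rm root}=\Delta(\sigma,\lambda)$.

The element $\Xi_J$ is central. Hence $E_{J\cup J'}=E_JE_{J'}$ for disjoint $J,J'$, and $E_J(ab)=E_J(a)\,b$ whenever $b$ has no generator with index in $J$. No column of $B$ vanishes, so $Y_{t'}$ and $Y_{t''}$ are disjoint subsets of $Y_t$. The product over $I_{t''}$ has no generator with index in $Y_{t'}$, and symmetrically. All the elements involved are even, so these facts give $G_t=E_{J_t}(G_{t'}G_{t''})$.

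A generator that survives in $G_t$ has an index $j\notin Y_t$ such that $y_j$ occurs in a row of $I_t$. Such a variable is shared at $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
A state $s\in\hat S_t$ and a choice of lattice inputs in the subtree of $t$ determine, through \eqref{eq:absdyn}, a run on that subtree. We claim that $F_t(s)$ is the sum of
\[
G_t(\hat\sigma,\hat\lambda)\prod_{i\in I_t}\one_{\mathcal A}(\hat\sigma_i,\hat\lambda_i)
\]
over those runs whose states and inputs all have norm at most $\rho$. At a leaf this is the definition. At an internal node, once $\hat z_t$ is fixed, the inputs in the two subtrees are chosen independently. The claim then follows by induction from Lemma~\ref{lem:grass} and bilinearity. At the root, the restriction on the norms excludes no safe run, by Lemma~\ref{lem:round}. Since $W=\bigoplus_tZ_t$, each choice of inputs corresponds to exactly one cell, of volume $\omega$. Thus $\kappa\omega F_{\rm root}(0)=\hat V$.

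The bases are obtained in polynomial time by Gaussian elimination, Gram--Schmidt orthogonalisation, and scaling by powers of two. The tree has $2m-1$ nodes. At each of them the number of pairs $(s,z)$ is bounded by \eqref{eq:count}, and each pair requires two roundings and at most $16^w$ products of coefficients.

At leaf $i$, all summands have a common denominator of polynomial bit length, determined by the bases of $S_i$ and $Z_i$ and by row $i$ of $B$. The product of these $m$ denominators serves for every table. The sum of the absolute values of the coefficients is submultiplicative and is not increased by $E_J$. By \eqref{eq:count}, the logarithm of the number of runs is polynomial. All numerators therefore have polynomial bit length as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:normal}, and return zero if $\vol(K)=0$. Otherwise run Algorithm~\ref{alg:vol} on the new system with $\eta=\varepsilon/(32m)$. By Theorem~\ref{thm:error}, the output lies between $(1-\varepsilon/4)\vol(K)$ and $e^{\varepsilon/2}\vol(K)\le(1+\varepsilon)\vol(K)$. As $m=O(N^2)$, $w=O(k)$ and $1\le k\le N$, Theorem~\ref{thm:alg} gives the running time.
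\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HV}]
For the first polytope, use the system $Q_0x+Uy\le b$, $y=Vx$. For the second, use
\[
x=Q_0y+Uy',\qquad y'=Vy,\qquad\one^Ty=1,\qquad y\ge0 .
\]
In either case, deleting at most $2r+1$ vertices leaves the incidence graph of $Q_0$, possibly with pendant vertices attached. The treewidth is thus at most $k+2r+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mso}]
We recall a formulation of the kind used in \cite{KKT20}. The automaton form of Courcelle's theorem provides, in polynomial time, a labelled binary tree and a finite bottom-up tree automaton with the following properties. Each element of the ground set of $X$ is assigned to one node, and boundedly many are assigned to any node. The automaton reads the label and the membership bits at each node, and accepts exactly when $\varphi(X)$ holds. Its size depends only on $\varphi$ and $k$.

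Introduce a non-negative weight for each transition available at each node. At the root allow only accepting transitions, with total weight one. For each non-root node and each state, require that the weight of the transitions producing that state equal the weight of the transitions at the parent that receive it from this node. Let $x_e$ be the weight of the transitions that read bit one for the element $e$.

Every accepting run gives a solution. Conversely, any solution defines a random accepting run, sampled from the root downwards, in which the probability of each transition is its weight. The projection onto $x$ is therefore $K_\varphi(G)$. Each node owns boundedly many rows and columns, and its rows involve only its own columns and those of its children. The incidence graph thus has bounded treewidth, and we apply Theorem~\ref{thm:main} and Remark~\ref{rem:rel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:net}]
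Let $x$ range over the box of arc values. All paths have length at most $T$ if and only if there are potentials $0\le y_a\le T$ with $y_b-y_a\ge x_{ab}$ on every arc $ab$. The first quantity is the volume of the projection onto $x$, divided by the volume of the box.

For the second, take flows $0\le y_e\le x_e$ that are conserved at all non-terminal vertices, and let $x_0\ge0$ equal the net outflow of the source. The projection onto $(x,x_0)$ is the region under the graph of the maximum flow. Its volume, divided by that of the box, is the expectation. In both cases the incidence graph arises from a subgraph of the subdivided network by attaching trees, so it has bounded treewidth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
For a convex body in $\R^d$ given by a membership oracle and by inner and outer balls, the ellipsoid method computes in polynomial time a rational ellipsoid contained in the body, whose concentric dilation by $2d^2$ contains the body \cite[Sections 4.3--4.6]{GLS88}. After a translation we thus have $\mathcal E\subseteq P\subseteq2N^2\mathcal E$, with $\mathcal E$ centred at the origin. The projection $\mathcal E_S$ of $\mathcal E$ onto the variables in $S$ is contained in $\mathcal C_S$.

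Put $\eta=\varepsilon/(4n)$. In $\R^S$ take a rational lattice basis that is orthogonal for the norm with unit ball $\mathcal E_S$, with lengths in $(\eta/(2a),\eta/a]$. Let $\Gamma_S$ be the set of lattice points in $\mathcal C_S\cap2N^2\mathcal E_S$. It can be listed with $(N/\varepsilon)^{O(a)}$ oracle calls. For $u\in P$, the corners of a lattice cell containing $(1-\eta)u_S$ lie in $(1-\eta)u_S+\eta\mathcal E_S$, and so belong to $\Gamma_S$ by convexity. Replacing each $\mathcal C_S$ by $\conv\Gamma_S$ therefore gives a polytope $P'$ with $(1-\eta)P\subseteq P'\subseteq P$. The volume of its projection lies between $(1-\varepsilon/4)\vol(K)$ and $\vol(K)$.

Write the new constraint as $u_S=\sum_{g\in\Gamma_S}y_gg$, $\sum_gy_g=1$, $y_g\ge0$. In a tree decomposition, replace the vertex of the old constraint by these at most $a+1$ equations. For each column $y_g$, attach a bag containing the equations, the column, and its sign row. The width is $O(ak)$. Theorem~\ref{thm:main}, applied with error $\varepsilon/2$, completes the proof.
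\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
The first part is Theorem~\ref{thm:main}. A minor-closed class of unbounded treewidth contains every planar graph \cite{RS86}. It therefore suffices to reduce a full-dimensional polytope $P=\{x\in\R^n:Qx\le b\}$, without zero rows, to a system with a planar incidence graph.

Place the columns of $Q$ on one horizontal line and the rows on a lower one, and draw a wire for each non-zero entry. The wires leave the upper line sorted by column and must reach the lower line sorted by row. This takes polynomially many exchanges of adjacent wires. We replace each exchange by an additive form of the usual crossover \cite{M81}. If the left and right wires carry variables $f$ and $g$, introduce variables $h,f',g'$ and the three two-sided rows
\[
|g'-h+f|\le\gamma,\qquad|h-f-g|\le\gamma,\qquad|f'-h+g|\le\gamma .
\]
Draw these rows from left to right, with $f,g$ above them and $g',h,f'$ below them. No edges cross, and the wires continue from $g'$ on the left and $f'$ on the right. Each original row is imposed on the variables carried by the wires that reach it. The resulting polytope $P'$ has a planar incidence graph.

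Let $d$ be the number of new variables. Replacing them by the $d$ expressions inside the absolute values is a triangular change of coordinates with determinant one. These expressions range over $[-\gamma,\gamma]^d$, and the variable at the end of a wire differs from the corresponding $x_j$ by at most $d\gamma$. With $\gamma'=d\gamma\max_i\sum_j|Q_{ij}|$, we obtain
\[
\vol\{x:Qx\le b-\gamma'\one\}\le(2\gamma)^{-d}\vol(P')\le\vol\{x:Qx\le b+\gamma'\one\}.
\]
Compute a point of $P$ at which all slacks are at least some $s_0>0$ of polynomial bit length. If $\gamma'<s_0$, both sets above lie between the dilations of $P$ about this point by the factors $1\pm\gamma'/s_0$. Choose $\gamma>0$, of polynomial bit length, with $\gamma'\le\varepsilon s_0/(8n)$. An approximation of $\vol(P')$ within relative error $\varepsilon/2$ then gives one of $\vol(P)$ within relative error $\varepsilon$.
\end{proof}

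\section{Table of Notation}

\begin{tabular}{lp{10.5cm}}
$P$, $K$ & polytope in the variables $u=(x,y)$, and its projection onto $x$\\
$n$, $p$, $m$ & numbers of retained variables, projected variables, and inequalities\\
$N$, $k$, $L$ & size and treewidth of the incidence graph, and input length\\
$I_t$, $w$ & rows below node $t$, and bound on the number of shared variables\\
$\sigma$, $\lambda$ & slacks $\one-Mu$, and multipliers $C\mu\in\ker B^T$\\
$\kappa\Delta$ & Jacobian of the map $(y,\mu)\mapsto(\sigma_i\lambda_i)_i$\\
$S_t$, $Z_t$ & state and input spaces at node $t$\\
$\hat S_t$, $\hat Z_t$ & their finite abstractions\\
$\eta$, $\tau$, $\delta$, $\rho$ & accuracy per row, slack threshold, mesh size, truncation radius\\
$\mathcal A$, $\omega$ & safe set at a leaf, and volume of a cell\\
$\Theta_i$, $E_J$, $F_t$ & element of row $i$, extraction map, and table at node $t$
\end{tabular}

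\end{document}
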